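\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{thml}{Theorem}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}
\title{$\alpha_2$-Metric Graphs: A Characterization of Hyperbolic Graphs and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an $\alpha_i$-metric graph, two shortest paths that overlap in a terminal edge form a walk whose length exceeds the distance between its ends by at most $i$. Dragan and Ducoffe proved that these graphs are Gromov hyperbolic, and observed that ladders rule out a literal converse. We prove that the converse does hold up to quasi-isometry, with one value of $i$ for all hyperbolic graphs. Every $\delta$-hyperbolic graph, after its metric is divided by a factor $O(\delta+1)$, is within additive error $4$ of an $\alpha_2$-metric graph. The construction respects automorphisms and preserves finiteness and local finiteness. Hence a group is word-hyperbolic if and only if it acts geometrically on an $\alpha_2$-metric graph. For graphs, the index $2$ is optimal: we give a locally finite hyperbolic graph with no coarse embedding in any $\alpha_1$-metric graph. More generally, the graphs with a $(\lambda,\mu)$-bow metric represent all quasi-isometry classes of hyperbolic graphs if and only if $\mu\ge2$.
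\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are simple, undirected, unweighted and connected. They may be infinite. We write $d_G(u,v)$ for the distance in a graph $G$, and $I_G(u,v)$ for the set of vertices lying on shortest $(u,v)$-paths. We study the following conditions, where $i,\lambda,\mu$ are nonnegative integers and $u,v,w,x$ range over all vertices.
\begin{description}
\item[$\alpha_i$-metric:] whenever $vw$ is an edge, $v\in I_G(u,w)$ and $w\in I_G(v,x)$,
\[ d_G(u,x)\ge d_G(u,v)+1+d_G(w,x)-i. \]
\item[$(\lambda,\mu)$-bow metric:] whenever $d_G(v,w)>\lambda$, $v\in I_G(u,w)$ and $w\in I_G(v,x)$,
\[ d_G(u,x)\ge d_G(u,v)+d_G(v,w)+d_G(w,x)-\mu. \]
\item[$\delta$-hyperbolicity:]
\[ d_G(u,v)+d_G(w,x)\le\max\{d_G(u,w)+d_G(v,x),\,d_G(u,x)+d_G(v,w)\}+2\delta. \]
\end{description}
Thus an $\alpha_i$-metric is the same as a $(0,i)$-bow metric. A graph is \emph{hyperbolic} if it is $\delta$-hyperbolic for some $\delta$.

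A map $f$ between the vertex sets of two graphs is a \emph{coarse embedding} if it is Lipschitz and, for every $m$, all sufficiently distant pairs of vertices have images at distance at least $m$. It is a \emph{quasi-isometry} if it preserves distances up to a bounded factor and a bounded additive error, and every vertex of the target is within bounded distance of its image. Hyperbolicity is invariant under quasi-isometries. The $\alpha_i$-metric property is not, because it depends on exact distances to the two ends of an edge. We ask which large-scale geometries can carry such an exact structure.

\paragraph{Related work.}
The $\alpha_i$-metrics are due to Chepoi~\cite{Ch86}, who showed that chordal graphs are $\alpha_1$-metric. All $\alpha_1$-metric graphs have convex disks~\cite{YuCh91}, and they include the $\frac12$-hyperbolic graphs~\cite{BaCh03}. Hyperbolicity is due to Gromov~\cite{Gromov}. The algorithms for eccentricities in $\alpha_i$-metric graphs~\cite{DrDu23} closely parallel those for hyperbolic graphs~\cite{CDEHV08}.

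The closest earlier work is that of Dragan and Ducoffe~\cite{DrDu24}. They proved that $\alpha_i$-metric graphs are $\frac32(i+1)$-hyperbolic and that $\alpha_1$-metric graphs are $1$-hyperbolic. They also introduced bow metrics, later studied in~\cite{DDHV24}, and showed that $\delta$-hyperbolic graphs have a $(\delta,2\delta)$-bow metric. As they noted, the required overlap cannot be reduced to one edge: a ladder of height $\ell$ is $1$-hyperbolic, but it is $\alpha_i$-metric only for $i\ge2\ell$.

There are two standard ways to replace a hyperbolic graph by a better one. Taking a high power gives a $1$-hyperbolic graph. Taking the injective hull gives a Helly graph, and in this way every hyperbolic group acts geometrically on a Helly graph~\cite{Helly,Lang13}. Neither operation removes ladders. The hull contains the original graph isometrically, and every power of the infinite ladder contains an isometric copy of that ladder. For groups acting on graphs with convex disks, see~\cite{CCG22}.

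\paragraph{Our Contributions.}
Our main result, proved in Section~\ref{sec:two}, is a converse to the theorem of Dragan and Ducoffe.

\begin{thml}[see Theorem~\ref{thm:main}]
Let $G$ be a $\delta$-hyperbolic graph. There are an $\alpha_2$-metric graph $X$, a number $\tau=O(\delta+1)$, and a map $\varphi$ from $V(G)$ onto a dominating set of $X$, such that for all $u,v\in V(G)$,
\[ \bigl|\,d_X(\varphi(u),\varphi(v))-d_G(u,v)/\tau\,\bigr|\le4 . \]
\end{thml}

Such a map is a \emph{rough similarity} in the sense of Bonk and Schramm~\cite{BoSc00}, and in particular a quasi-isometry. No assumption is made on the degrees of $G$. It follows that, up to quasi-isometry, the classes of $\alpha_i$-metric graphs for $i=2,3,\dots$ all coincide with the class of hyperbolic graphs. Since the construction respects automorphisms, it also characterizes hyperbolic groups.

\begin{thml}[see Theorem~\ref{thm:groups}]
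A group is word-hyperbolic if and only if it acts geometrically on an $\alpha_2$-metric graph.
\end{thml}

In Section~\ref{sec:one} we show that a defect of $2$ is necessary for graphs, however long an overlap is required.

\begin{thml}[see Theorem~\ref{thm:lower}]
There is a locally finite hyperbolic graph that has no coarse embedding in a graph with a $(\lambda,1)$-bow metric, for any $\lambda$. In particular, it is not quasi-isometric to any $\alpha_1$-metric graph.
\end{thml}

Section~\ref{sec:prelim} collects the facts on hyperbolicity that we need, and Section~\ref{sec:ccl} lists some further questions.

\section{Preliminaries}\label{sec:prelim}

We omit the subscript $G$ when no confusion can arise. The \emph{disk} $D(v,r)$ consists of the vertices at distance at most $r$ from $v$. For vertex sets $A$ and $B$, the number $d(A,B)$ is the least distance between a vertex of $A$ and a vertex of $B$. The \emph{Gromov product} is
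\[ (x|y)_z=\tfrac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr). \]
It satisfies $0\le(x|y)_z\le d(x,z)$ and $(x|y)_z+(z|y)_x=d(x,z)$. It changes by at most $1$ when one of its three arguments moves along an edge.

The next two lemmas are standard. We prove them in order to fix the constants.

\begin{lemma}\label{lem:power}
Let $G$ be $\delta$-hyperbolic and let $\kappa=\max\{1,\lceil2\delta\rceil\}$. The power $G^\kappa$, which joins distinct vertices at distance at most $\kappa$ in $G$, is $1$-hyperbolic.
\end{lemma}
\begin{proof}
The metric of $G^\kappa$ is $\lceil d_G/\kappa\rceil$. Let $S_1,S_2,S_3$ be the three distance sums of a quadruple in $G$, and let $S_1',S_2',S_3'$ be the corresponding sums in $G^\kappa$. Then
$S_1'<S_1/\kappa+2\le\max\{S_2,S_3\}/\kappa+3\le\max\{S_2',S_3'\}+3$.
The result follows because the sums are integers. \qed
\end{proof}

\begin{lemma}\label{lem:chain}
The following hold for every vertex $z$ of a $1$-hyperbolic graph.
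\begin{enumerate}
\item[(a)] If $1\le n\le2^k$, then $(x_0|x_n)_z\ge\min_{0\le j<n}(x_j|x_{j+1})_z-k$ for all $x_0,\dots,x_n$.
\item[(b)] If $P$ is a shortest $(x,y)$-path, then $d(z,P)\le(x|y)_z+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=2$ and $k=1$, part (a) restates the definition of $1$-hyperbolicity. The general case follows by halving the sequence. For (b), take $p\in P$ with $d(x,p)=\lfloor(y|z)_x\rfloor$. By $1$-hyperbolicity,
\[ d(z,p)\le\max\{d(z,x)-d(x,p),\,d(z,y)-d(y,p)\}+2\le(x|y)_z+\tfrac52. \]
\qed
\end{proof}

\section{From hyperbolic graphs to $\alpha_2$-metric graphs}\label{sec:two}

Until the proof of Theorem~\ref{thm:main}, we fix a $1$-hyperbolic graph $H$. Distances, disks and Gromov products without a graph subscript are taken in $H$.

The vertices of $X$ will be bounded subsets of $H$, called bodies. We will make $d_X$ an exact function of the distance between these subsets. Suppose that a body $A$ is replaced by an adjacent body $B$. Some vertices of $H$ get closer to it, and others get farther from it. A long ladder in $X$ would require vertices of both kinds to lie in almost the same direction. We therefore allow the edge $AB$ only if this does not happen.

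The difficulty is to keep enough edges for the distance formula to hold. The part of $A$ that is removed must be separated from the part that is added by a zone left unchanged. Thus $B$ inherits some irregularities of $A$, and these must not accumulate over many steps. We use several types of bodies so that an irregular part is either discarded or covered by a larger disk.

\subsection{The construction}\label{sec:construction}

We make no attempt to optimize the following constants:
\[ \omega=10^2,\quad s=10^4,\quad t=10^6,\quad C=10^7,\quad L=10^{11},\quad \Delta=10^{13},\quad R=\Delta+C. \]

A \emph{tip} with \emph{anchor} $k\in V(H)$ is a vertex set $T$, together with a subset $T^\circ$, of one of two kinds.
\begin{itemize}
\item \emph{Thin tip:} $T^\circ$ is a shortest path of length at most $C$ starting at $k$, and $T^\circ\subseteq T\subseteq T^\circ\cup D(k,s)$.
\item \emph{Round tip:} $T^\circ=D(k,t)$, and $T^\circ\subseteq T\subseteq D(k,t+2\omega)$.
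\end{itemize}
In both cases $k\in T\subseteq D(k,C)$.

A \emph{body} is a pair $\bA=(A,K_A)$ of vertex sets, where the \emph{core} $K_A$ is a disk $D(a,\rho)$ of integer radius $\rho\ge0$, and one of the following holds.
\begin{itemize}
\item \emph{Type 0:} $\rho\le\Delta/2$, and $A$ is the union of $K_A$ and at most two tips with anchors in $K_A$. If there are two tips, their anchors are at distance at least $10C$.
\item \emph{Type 1:} $\rho\le10L$ and $K_A\subseteq A\subseteq D(a,\rho+2\omega)$.
\item \emph{Type 2:} $\rho\le L$ and $K_A\subseteq A\subseteq D(a,\rho+4\omega)$.
\end{itemize}
For every body,
\begin{equation}\label{eq:size}
\operatorname{diam}K_A\le\Delta,\qquad d(y,K_A)\le C\quad\text{for all }y\in A.
\end{equation}
For each vertex $v$, the pair $\varphi(v)=(\{v\},\{v\})$ is a body.

Two nonempty vertex sets $A,B$ are \emph{compatible} if, for all $u,x\in V(H)$ with
\[ d(u,A)<d(u,B)\qquad\text{and}\qquad d(x,B)<d(x,A), \]
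some $z\in A\cap B$ satisfies $(u|x)_z\le15$. This relation is symmetric, and it holds vacuously when $A\subseteq B$. Two bodies $\bA,\bB$ are \emph{linked} if
\[ A\cap K_B\ne\emptyset,\qquad B\cap K_A\ne\emptyset,\qquad A\text{ and }B\text{ are compatible}. \]
Every body is linked to itself. Let $X$ be the graph whose vertices are the bodies and whose edges join distinct linked bodies. We will see in Proposition~\ref{prop:distance} that it is connected.

\subsection{Intermediate Results}\label{sec:cuts}

A body may have several descriptions. The graph $X$ does not depend on them, and in the proofs we fix one for each body. The \emph{skeleton} $\Sigma_A\subseteq A$ is the union of $K_A$ and the sets $T^\circ$ of the tips of $\bA$. Bodies of types 1 and 2 have no tips. The \emph{height} of a vertex $y\in V(H)$ is $h_A(y)=d(y,\Sigma_A)$.

Every $y\in A$ has $h_A(y)\le s$. Moreover, $h_A(y)\le4\omega$ unless $y\in D(k,s)$ for the anchor $k$ of a thin tip.

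\begin{lemma}\label{lem:dense}
Let $\bA$ be a body and let $z\in I(c,y)$. If $d(c,z)\ge h_A(c)$ and $d(y,z)\ge h_A(y)$, then $h_A(z)\le12$.
\end{lemma}
\begin{proof}
Let $c'$ and $y'$ be vertices of $\Sigma_A$ closest to $c$ and $y$. Each vertex of $\Sigma_A$ is joined to the center of $K_A$ by at most two consecutive shortest paths contained in $\Sigma_A$. So $c$ and $y$ are joined by at most six consecutive shortest paths: one from $c$ to $c'$, at most four in $\Sigma_A$, and one from $y'$ to $y$. Since $(c|y)_z=0$, Lemma~\ref{lem:chain} gives a vertex $z'$ on one of them with $d(z,z')\le6$.

If $z'$ lies on the last path, then
\[ h_A(z')\le h_A(y)-d(y,z')\le h_A(y)-d(y,z)+6\le6. \]
The same bound holds on the first path, and $h_A(z')=0$ on the others. \qed
\end{proof}

A \emph{cut} of $\bA$ is a triple $(c,r,w)$, where $c\in V(H)$ and $r,w\ge\omega$ are integers, such that
\begin{enumerate}
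\item[(C1)] $h_A(c)\le r/4$;
\item[(C2)] $h_A(y)\le d(c,y)-r-w$ for every $y\in A\setminus D(c,r+2w)$.
\end{enumerate}
The part of $A$ between the radii $r$ and $r+2w$ will serve as the unchanged zone.

\begin{lemma}\label{lem:cut}
Let $(c,r,w)$ be a cut of $\bA$, and let $M\supseteq A\cap D(c,r+2w)$. If $(y|y')_c\le r$ for all $y\in A\setminus M$ and $y'\in M\setminus A$, then $A$ and $M$ are compatible.
\end{lemma}
\begin{proof}
Suppose that $d(u,A)<d(u,M)$ and $d(x,M)<d(x,A)$. Let $y\in A$ be closest to $u$, and let $y'\in M$ be closest to $x$. Then $y\notin M$ and $y'\notin A$. In particular, $d(c,y)>r+2w$.

Take $z_0\in I(c,y)$ with $d(c,z_0)=r+w$. By Lemma~\ref{lem:dense}, there is $z\in\Sigma_A$ with $d(z,z_0)\le12$. It lies in $D(c,r+2w)$, so $z\in A\cap M$.

We have $(z_0|y)_c=r+w$ and $(y|y')_c\le r$. By Lemma~\ref{lem:chain}(a), $(z_0|y')_c\le r+1$, and hence $(c|y')_{z_0}\ge w-1$. As $(c|y)_{z_0}=0$, the same lemma gives $(y|y')_{z_0}\le1$. Also, both $y$ and $y'$ are at distance at least $w-1$ from $z_0$. Passing from $z_0$ to $z$, we get
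\[ (y|y')_z\le13,\qquad d(z,y)\ge87,\qquad d(z,y')\ge87. \]
Since $d(u,y)\le d(u,z)$, we have $(u|y)_z\ge d(z,y)/2>43$. Likewise $(x|y')_z>43$. Lemma~\ref{lem:chain}(a), applied to $y,u,x,y'$, now gives $(u|x)_z\le15$. \qed
\end{proof}

The next lemma allows us to leave a body in any direction.

\begin{lemma}\label{lem:leave}
Let $\bA$ be a body, let $m\in V(H)$, and let $p$ be a vertex of $A$ closest to $m$. There is a tip $T$ with anchor $p$ that meets $K_A$ and has the following property. If every vertex $y'$ of a set $N$ satisfies
\begin{equation}\label{eq:ahead}
d(m,y')\le d(m,p)+1\qquad\text{or}\qquad(y'|m)_p\ge C,
\end{equation}
then $A$ and $T\cup N$ are compatible.
\end{lemma}
\begin{proof}
We first find a cut $(p,r,w)$ of $\bA$ with $r\in\{s/2,t\}$, and a tip $T$ with anchor $p$ that meets $K_A$, such that
\begin{equation}\label{eq:tip}
A\cap D(p,r+2w)\subseteq T\subseteq A\cup D(p,r).
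\end{equation}
\begin{itemize}
\item {\it Case 1: $\bA$ has a thin tip whose anchor $k$ satisfies $d(p,k)\le3s$.}
Take $r=t$ and $w=\omega$. Condition (C1) holds since $h_A(p)\le s$. Let $y\in A\setminus D(p,t+2\omega)$. Then $y\notin D(k,s)$. So either $h_A(y)=0$, or $y$ belongs to the other tip, in which case $d(p,y)\ge8C$ and $h_A(y)\le s$. This proves (C2). The round tip
\[ T=D(p,t)\cup\bigl(A\cap D(p,t+2\omega)\bigr) \]
contains $k\in K_A$ and satisfies~\eqref{eq:tip}.

\item {\it Case 2: there is no such tip.}
Take $r=s/2$ and $w=s/4$. Condition (C1) holds since $h_A(p)\le4\omega\le s/8$. Let $y\in A\setminus D(p,s)$. If $y\in D(k,s)$ for the anchor $k$ of a thin tip, then $d(p,y)>2s$ and $h_A(y)\le s$. Otherwise $h_A(y)\le4\omega\le w$. This proves (C2).

Next, choose a shortest path $P$ from $p$ to a vertex of $K_A$ as follows. If $p$ lies in a thin tip, then it lies on the path of that tip, and we follow this path to the anchor. Otherwise, if $p$ lies in a round tip, we take any shortest path to its anchor. In the remaining case $d(p,K_A)\le4\omega$, and we take a shortest path to $K_A$. In each case $P$ has length at most $C$ and is contained in $A\cup D(p,4\omega)$. So the thin tip
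\[ T=P\cup\bigl(A\cap D(p,s)\bigr) \]
meets $K_A$ and satisfies~\eqref{eq:tip}.
\end{itemize}

Put $M=T\cup N$, and let $y\in A\setminus M$ and $y'\in M\setminus A$. By Lemma~\ref{lem:cut}, it suffices to prove that $(y|y')_p\le r$.

By~\eqref{eq:tip}, $d(p,y)>r+2w$. Take $z\in I(p,y)$ with $d(p,z)=r/4$. Lemma~\ref{lem:dense} gives $d(z,A)\le12$. By the choice of $p$, we get $d(m,z)\ge d(m,p)-12$, that is, $(z|m)_p\le r/8+6$. Since $(z|y)_p=r/4$, Lemma~\ref{lem:chain}(a) gives
\begin{equation}\label{eq:behind}
(y|m)_p\le r/8+7.
\end{equation}
Suppose that $(y|y')_p>r$. Then $d(p,y')\ge r+1$, so $y'\in N$ by~\eqref{eq:tip}. Either alternative in~\eqref{eq:ahead} now yields $(y'|m)_p\ge r/2$. Hence $(y|m)_p\ge r/2-1$, which contradicts~\eqref{eq:behind}. \qed
\end{proof}

\subsection{Distances between bodies}\label{sec:distance}

We treat three ranges of $d(A,B)$ separately.

\begin{lemma}\label{lem:far}
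If $d(A,B)>\Delta$, then $\bA$ is linked to a body $\bM$ with $d(M,B)\le\max\{0,d(A,B)-R\}$.
\end{lemma}
\begin{proof}
Let $\ell=d(A,B)$, and let $p_0,\dots,p_\ell$ be a path from $A$ to $B$. Put $m=p_{\Delta/2}$ and $K_M=D(m,\Delta/2)$. Then $p_0$ is a vertex of $A$ closest to $m$. Let $T$ be the tip with anchor $p_0$ given by Lemma~\ref{lem:leave}. Let $P$ be the subpath from $p_\Delta$ to $p_{\min\{\ell,R\}}$, which is a thin tip with anchor $p_\Delta$.

The set $M=K_M\cup T\cup P$, with core $K_M$, is a body of type 0 at the required distance from $B$. We have $p_0\in A\cap K_M$ and $T\cap K_A\ne\emptyset$. The vertices of $K_M$ satisfy the first alternative in~\eqref{eq:ahead}, and those of $P$ satisfy the second. So $A$ and $M$ are compatible. \qed
\end{proof}

\begin{lemma}\label{lem:middle}
If $100C\le d(A,B)\le\Delta$, then some body is linked to both $\bA$ and $\bB$.
\end{lemma}
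\begin{proof}
Let $\ell=d(A,B)$, and let $p_0,\dots,p_\ell$ be a path from $A$ to $B$. Put $\rho=\lceil\ell/2\rceil$, $m=p_\rho$ and $K_M=D(m,\rho)$. Apply Lemma~\ref{lem:leave} to $\bA,m,p_0$ and to $\bB,m,p_\ell$, obtaining tips $T$ and $T'$. Then $M=K_M\cup T\cup T'$, with core $K_M$, is a body of type 0. Its core meets $A$ and $B$, and $M$ meets $K_A$ and $K_B$.

The vertices of $K_M$ satisfy the first alternative in~\eqref{eq:ahead}, both for $p=p_0$ and for $p=p_\ell$. For $y'\in T'$ we have
\[ (y'|m)_{p_0}\ge(p_\ell|m)_{p_0}-C=\rho-C\ge C. \]
In the same way, $(y'|m)_{p_\ell}\ge\ell-\rho-C\ge C$ for $y'\in T$. So $M$ is compatible with both $A$ and $B$. \qed
\end{proof}

\begin{lemma}\label{lem:near}
If $d(A,B)<100C$, then some body is linked to both $\bA$ and $\bB$.
\end{lemma}
\begin{proof}
If the cores have a common vertex $p$, then $\varphi(p)$ is such a body. So assume that $K_A=D(a,\rho_A)$ and $K_B=D(b,\rho_B)$ are disjoint. Take $c\in I(a,b)$ with $d(a,c)=\rho_A$. Then $c\in K_A$, $d(b,c)>\rho_B$, and, by~\eqref{eq:size},
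\begin{equation}\label{eq:close}
d(c,K_B)=d(K_A,K_B)\le102C.
\end{equation}
Let $y\in A$ and $y'\in B$. As $d(a,y)\le\rho_A+C$ and $d(b,y')\le\rho_B+C$, we have
\[ (a|y)_c\ge\tfrac12(d(c,y)-C),\qquad(y'|b)_c\ge\tfrac12(d(c,y')-C). \]
Since $(a|b)_c=0$, Lemma~\ref{lem:chain}(a) shows that one of $(a|y)_c$, $(y|y')_c$, $(y'|b)_c$ is at most $2$. In each case,
\begin{equation}\label{eq:cross}
(y|y')_c\le C+4.
\end{equation}

We look for a common cut $(c,r,w)$ of $\bA$ and $\bB$ with $r\ge L/2$ and $w\in\{\omega,2\omega\}$. Condition (C1) then holds for both bodies by~\eqref{eq:close}. Call an integer $r$ \emph{clear} if no anchor of $\bA$ or $\bB$ has its distance to $c$ in $[r-2C,r+2C]$. There are at most four anchors, so every interval of length $L/2$ contains a clear integer. For either body, (C2) holds in each of the following situations.
\begin{itemize}
\item The body has type 0 and $r$ is clear. Indeed, each of its vertices outside $D(c,r)$ either lies in its core or is at distance more than $r+C$ from $c$, and heights are at most $s\le C-w$.
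\item The body has type 1 and $w=2\omega$. Indeed, its vertices have height at most $w$.
\item The body is contained in $D(c,r)$. By~\eqref{eq:close}, this is the case for type 2 if $r\ge3L$, and for type 1 if $r\ge21L$.
\end{itemize}
Define
\[ K_M=D(c,r),\qquad M=D(c,r)\cup\bigl((A\cup B)\cap D(c,r+2w)\bigr), \]
where $r$ and $w$ are chosen according to the following table.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Types of $\bA$ and $\bB$ & $r$ & $w$ & Type of $\bM$\\
\hline
both in $\{0,1\}$ & clear, in $[L/2,L]$ & $2\omega$ & 2\\
one is 2, the other is 0 & clear, in $[5L,10L]$ & $\omega$ & 1\\
one is 2, the other is 1 or 2 & $30L$ & $\omega$ & 0\\
\hline
\end{tabular}
\end{center}
In every row, $(c,r,w)$ is a cut of both bodies, and $\bM$ is a body of the stated type. For the last row, note that $M=K_M$ and $30L\le\Delta/2$.

By~\eqref{eq:close}, $K_M$ meets both $K_A$ and $K_B$. Every $y'\in M\setminus A$ lies in $D(c,r)$ or in $B$. Using~\eqref{eq:cross} in the latter case, we get $(y|y')_c\le r$ for all $y\in A$. By Lemma~\ref{lem:cut}, $A$ and $M$ are compatible. The same argument applies to $B$ and $M$. \qed
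\end{proof}

For $n\ge2$, put $\ell_n=\Delta+(n-2)R$.

\begin{proposition}\label{prop:distance}
For all bodies $\bA,\bB$ and all integers $n\ge2$,
\[ d_X(\bA,\bB)\le n\quad\Longleftrightarrow\quad d(A,B)\le\ell_n. \]
\end{proposition}
\begin{proof}
Suppose that $d_X(\bA,\bB)\le n$. Repeating a body if necessary, we get a sequence $\bA=\bA_0,\dots,\bA_n=\bB$ in which consecutive bodies are linked. Let $K_j$ be the core of $\bA_j$. Then $K_1$ meets $A$, and $K_{n-1}$ meets $B$. Since $K_j$ meets $A_{j+1}$, we also have $d(K_j,K_{j+1})\le C$. By~\eqref{eq:size},
\[ d(A,B)\le(n-1)\Delta+(n-2)C=\ell_n. \]

We prove the converse by induction on $n$. If $d(A,B)\le\Delta$, then $d_X(\bA,\bB)\le2$ by Lemmas~\ref{lem:middle} and~\ref{lem:near}. Otherwise $n\ge3$, and Lemma~\ref{lem:far} gives a body $\bM$ linked to $\bA$ with $d(M,B)\le\ell_{n-1}$. \qed
\end{proof}

\subsection{The $\alpha_2$-metric property}\label{sec:alpha}

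\begin{proposition}\label{prop:alpha}
The graph $X$ is $\alpha_2$-metric.
\end{proposition}
\begin{proof}
Let $\bA\bB$ be an edge of $X$, and let $\mathbf U,\mathbf W$ be bodies such that
\[ d_X(\mathbf U,\bA)=j,\quad d_X(\mathbf U,\bB)=j+1,\quad d_X(\mathbf W,\bB)=k,\quad d_X(\mathbf W,\bA)=k+1. \]
We must show that $d_X(\mathbf U,\mathbf W)\ge j+k-1$. If $j\le1$, then $d_X(\mathbf U,\mathbf W)\ge k+1-j\ge j+k-1$. The case $k\le1$ is symmetric. So let $j,k\ge2$.

By Proposition~\ref{prop:distance},
\[ d(U,A)\le\ell_j<d(U,B),\qquad d(W,B)\le\ell_k<d(W,A). \]
Thus some $u_0\in U$ is strictly closer to $A$ than to $B$, and some $x_0\in W$ is strictly closer to $B$ than to $A$. By compatibility, there is $z\in A\cap B$ with $(u_0|x_0)_z\le15$. Note that $d(z,U)>\ell_j\ge\Delta$ and $d(z,W)>\ell_k\ge\Delta$.

Let $u\in U$ and $x\in W$ be arbitrary. By~\eqref{eq:size}, $U$ and $W$ have diameter at most $\Delta+2C$. Hence $(u_0|u)_z$ and $(x|x_0)_z$ both exceed $\Delta/2-C$. Lemma~\ref{lem:chain}(a), applied to $u_0,u,x,x_0$, gives $(u|x)_z\le17$. Therefore
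\[ d(U,W)>\ell_j+\ell_k-34>\ell_j+\ell_k-\Delta=\ell_{j+k-2}. \]
By Proposition~\ref{prop:distance}, $d_X(\mathbf U,\mathbf W)>j+k-2$. \qed
\end{proof}

We can now state the main result in full.

\begin{theorem}\label{thm:main}
Let $G$ be a $\delta$-hyperbolic graph, and put $\tau=R\max\{1,\lceil2\delta\rceil\}$. There are an $\alpha_2$-metric graph $X$ and an injection $\varphi\colon V(G)\to V(X)$ with the following properties.
\begin{enumerate}
\item[(i)] $|d_X(\varphi(u),\varphi(v))-d_G(u,v)/\tau|\le4$ for all $u,v\in V(G)$.
\item[(ii)] Every vertex of $X$ is at distance at most $1$ from the image of $\varphi$.
\item[(iii)] The group $\operatorname{Aut}(G)$ acts on $X$ by automorphisms, and $\varphi$ is equivariant.
\item[(iv)] If $G$ is finite, locally finite, or of bounded degree, then so is $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply the construction to the graph $H=G^\kappa$ of Lemma~\ref{lem:power}. By Proposition~\ref{prop:alpha}, $X$ is $\alpha_2$-metric. Proposition~\ref{prop:distance} gives
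\[ d_H(u,v)/R-1\le d_X(\varphi(u),\varphi(v))\le d_H(u,v)/R+3. \]
Since $d_H=\lceil d_G/\kappa\rceil$, this implies (i). A body $\bA$ is linked to $\varphi(p)$ for each $p\in K_A$, which gives (ii). Bodies and links are defined by the metric of $H$ alone, which gives (iii). Finally, by~\eqref{eq:size}, all bodies linked to a given body are contained in one disk of $H$ of radius $2\Delta+4C$. As a body is a pair of vertex sets, (iv) follows. \qed
\end{proof}

The theorem also applies to any hyperbolic geodesic metric space. Indeed, joining its points at distance at most $1$ gives a graph whose metric is the original one rounded up.

\subsection{A new characterization of hyperbolic groups}\label{sec:groups}

A group acts \emph{geometrically} on a graph if the graph is locally finite, and the action is by automorphisms, with finite vertex stabilizers and finitely many vertex orbits. A finitely generated group is \emph{word-hyperbolic} if its Cayley graph with respect to a finite generating set is hyperbolic.

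The results of~\cite{DrDu24} are stated for finite graphs. For completeness, we check that their approach through geodesic triangles does not need finiteness.

\begin{lemma}[cf.~\cite{DrDu24}]\label{lem:infinite}
Every $\alpha_i$-metric graph, finite or not, is hyperbolic.
\end{lemma}
\begin{proof}
We first claim that if $a\in I(u,v)$, $d(u,b)=d(u,a)=n$ and $d(b,v)\le d(a,v)+i$, then $d(a,b)\le4i+2$. Take shortest paths $a_0,\dots,a_n$ and $b_0,\dots,b_n$ from $u$ to $a$ and to $b$. Put $f_j=d(a_j,b_j)$ and $e_j=d(b_j,v)-d(a_j,v)$. The sequence $e_j$ is nondecreasing and lies in $[0,i]$.

Suppose that $e_{j+1}=e_j$ and $f_{j+1}>f_j$. If $d(b_j,a_{j+1})>f_j$, then the $\alpha_i$-metric property for $b_j,a_j,a_{j+1},v$ gives $f_j\le2i$. Otherwise the property applies to $a_{j+1},b_j,b_{j+1},v$ and gives $f_{j+1}\le i$. In both cases $f_{j+1}\le2i+2$. There are at most $i$ steps with $e_{j+1}>e_j$, and each increases $f_j$ by at most $2$. The claim follows.

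Now let $p\in I(u,v)$ and $q\in I(u,z)$ be at the same distance $n\le(v|z)_u$ from $u$. Among the vertices of $I(u,z)$ at distance $n$ from $u$, let $b$ be closest to $v$. If $b\ne v$, then a neighbour of $b$ in $I(b,v)$ is farther than $b$ from $u$ or from $z$. So $d(u,v)\ge n+d(b,v)-i$ or $d(z,v)\ge d(u,z)-n+d(b,v)-i$. Either way $d(b,v)\le d(u,v)-n+i$, and this also holds if $b=v$. Two applications of the claim give $d(p,q)\le d(p,b)+d(b,q)\le8i+4$. Thus geodesic triangles are uniformly thin, which implies hyperbolicity~\cite[Chapter III.H]{BrHa99}. \qed
\end{proof}

\begin{theorem}\label{thm:groups}
For a group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\Gamma$ is word-hyperbolic;
\item[(2)] $\Gamma$ acts geometrically on an $\alpha_2$-metric graph;
\item[(3)] $\Gamma$ acts geometrically on an $\alpha_i$-metric graph for some $i$.
\end{enumerate}
\end{theorem}
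\begin{proof}
Assume (1), and apply Theorem~\ref{thm:main} to a locally finite Cayley graph of $\Gamma$. The resulting graph $X$ is locally finite. Every body has a translate containing the identity, and by~\eqref{eq:size} only finitely many bodies contain it. The stabilizer of a body preserves a finite nonempty subset of $\Gamma$, so it is finite. This proves (2), and (2) clearly implies (3).

Assume (3). By the \v{S}varc--Milnor lemma~\cite[Proposition I.8.19]{BrHa99}, $\Gamma$ is finitely generated and quasi-isometric to the graph on which it acts. That graph is hyperbolic by Lemma~\ref{lem:infinite}, so (1) holds. \qed
\end{proof}

\section{Graphs with $\alpha_1$-metric}\label{sec:one}

We now show that Theorem~\ref{thm:main} fails for $\alpha_1$-metric graphs, even if we ask only for a coarse embedding.

\subsection{Intermediate Results}

In a graph with a $(\lambda,\mu)$-bow metric, long and narrow quadruples satisfy a strong form of the four-point condition.

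\begin{lemma}\label{lem:rectangle}
Let $x,x',y,y'$ be vertices of a graph with a $(\lambda,\mu)$-bow metric, and let $K$ be an integer. If $d(x,x')\le K$, $d(y,y')\le K$ and $d(x',y)\ge(4K+1)(\lambda+1)$, then
\[ d(x,y)+d(x',y')\le d(x,y')+d(x',y)+\mu. \]
\end{lemma}
\begin{proof}
Let $z_0,\dots,z_n$ be a shortest path from $x'$ to $y$. The integer sequences $d(x,z_j)-j$ and $d(y',z_j)-(n-j)$ are monotone and lie in $[-K,K]$. So there are at most $4K$ edges along which one of them changes. Hence both are constant on some subpath of length $\lambda+1$. Let $v$ be its first vertex and $w$ its last. Then $v\in I(x,w)$ and $w\in I(v,y')$, so $d(x,v)+d(v,y')\le d(x,y')+\mu$. It follows that
\[ d(x,y)+d(x',y')\le d(x,v)+d(v,y)+d(x',v)+d(v,y')\le d(x,y')+\mu+d(x',y). \]
\qed
\end{proof}

We test this inequality on a variant of Kalton's interlacing graphs. The idea of applying Ramsey's theorem to maps defined on such graphs comes from his work on embeddings in Banach spaces~\cite{Kalton07}.

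Write $[N]=\{1,\dots,N\}$. For $k$-element subsets $A,B$ of $[N]$, put
\[ \sigma(A,B)=\max_{j\le N}\bigl|\,|A\cap[j]|-|B\cap[j]|\,\bigr|. \]
Let $J(k,N)$ be the graph on these subsets in which $A$ and $B$ are adjacent when $\sigma(A,B)=1$. Since $\sigma$ is a metric, distances in $J(k,N)$ are at least $\sigma$. Exchanging one element of a set gives an adjacent set, so $J(k,N)$ has diameter at most $k$.

By Ramsey's theorem, there is an integer $N_k$ with the following property. Whenever the $2k$-element subsets of $[N_k]$ are coloured with $(k^2+1)^{\binom{2k}{k}}$ colours, some set of $2k+4$ elements has all its $2k$-element subsets of the same colour. Put $J_k=J(k,N_k)$. Let $J$ be obtained from the disjoint union of $J_1,J_2,\dots$ by adding one edge between $J_k$ and $J_{k+1}$ for each $k$. The graph $J$ is locally finite and contains every $J_k$ isometrically.

\begin{lemma}\label{lem:ramsey}
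The graph $J$ has no coarse embedding in a graph with a $(\lambda,1)$-bow metric.
\end{lemma}
\begin{proof}
Suppose that $f$ is such an embedding, with integer Lipschitz constant $K$. Write $F(A,B)=d(f(A),f(B))$. Choose $m\ge1$ such that, in every $J_k$,
\begin{equation}\label{eq:long}
\sigma(A,B)\ge m\ \Longrightarrow\ F(A,B)\ge(4K+1)(\lambda+1).
\end{equation}
Put $\theta=K(m+1)$. Then choose $k>\max\{K,m\}$ so large that, in $J_k$,
\begin{equation}\label{eq:verylong}
\sigma(A,B)\ge k/2\ \Longrightarrow\ F(A,B)>\theta.
\end{equation}

The \emph{pattern} of an ordered pair $(A,B)$ of disjoint vertices of $J_k$ is the word obtained by reading $A\cup B$ in increasing order, writing $\mathtt a$ for each element of $A$ and $\mathtt b$ for each element of $B$. A $2k$-element set and a pattern determine such a pair. Colour each $2k$-element set by the list of values of $F$ for all $\binom{2k}{k}$ patterns. These values lie in $\{0,\dots,k^2\}$. We obtain a set $\Omega$ of $2k+4$ elements such that, for disjoint $A,B\subseteq\Omega$, the value $F(A,B)$ depends only on the pattern $\pi$. Denote it by $F(\pi)$. The value $\sigma(A,B)$ also depends only on $\pi$, and we denote it by $\sigma(\pi)$.

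Consider a pair $(A,B)$ with pattern $\pi_0=\mathtt a^m(\mathtt{ba})^{k-m}\mathtt b^m$. Exchanging the first $m$ elements of $A$ for the last $m$ elements of $B$ gives a neighbour of $B$. Hence $F(\pi_0)\le\theta$.

A \emph{swap} replaces an occurrence of $\mathtt{ba}$ by $\mathtt{ab}$. Starting from $\pi_0$, perform swaps for as long as this can be done while keeping $F\le\theta$. The process ends at a pattern $\pi$ such that $F(\pi)\le\theta$, while every swap of $\pi$ gives a value at least $\theta+1$. Like $\pi_0$, the word $\pi$ starts with $\mathtt a^m$, and each of its prefixes has at least as many letters $\mathtt a$ as letters $\mathtt b$. In particular, $\sigma(\pi)\ge m$.

We claim that $\mathtt{ba}$ occurs at least twice in $\pi$. Otherwise $\pi=\mathtt a^p\mathtt b^q\mathtt a^{k-p}\mathtt b^{k-q}$ with $0\le q\le p\le k$. Then $\sigma(\pi)\ge\max\{p,k-q\}\ge k/2$, and~\eqref{eq:verylong} contradicts $F(\pi)\le\theta$.

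Fix two occurrences of $\mathtt{ba}$, which are necessarily disjoint. We define $A,A',B,B'\subseteq\Omega$ by reading $\pi$ from left to right and assigning the elements of $\Omega$ in increasing order. A letter $\mathtt a$ outside the two occurrences receives one element, which goes to both $A$ and $A'$. A letter $\mathtt b$ outside them receives one element, which goes to both $B$ and $B'$. The two occurrences receive four elements each, named
\[ b_1'<a_1<b_1<a_1'\qquad\text{and}\qquad b_2<a_2'<b_2'<a_2. \]
For $j=1,2$, put $a_j$ in $A$, $a_j'$ in $A'$, $b_j$ in $B$, and $b_j'$ in $B'$.

Then $\sigma(A,A')=\sigma(B,B')=1$. The pairs $(A,B')$ and $(A',B)$ have pattern $\pi$. The patterns of $(A,B)$ and $(A',B')$ each arise from $\pi$ by one swap. Consequently,
\[ F(A,B)+F(A',B')\ge2\theta+2\ge F(A,B')+F(A',B)+2. \]
By~\eqref{eq:long}, this contradicts Lemma~\ref{lem:rectangle} with $\mu=1$. \qed
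\end{proof}

\subsection{Optimality of the index $2$}

The \emph{combinatorial horoball} over a graph $Y$ has vertex set $V(Y)\times\{0,1,2,\dots\}$. Its edges join $(v,n)$ to $(v,n+1)$, and join $(u,n)$ to $(v,n)$ whenever $0<d_Y(u,v)\le2^n$. Groves and Manning proved that combinatorial horoballs are $\delta_0$-hyperbolic for a constant $\delta_0$ independent of $Y$~\cite[Theorem 3.8]{GrMa08}.

\begin{theorem}\label{thm:lower}
There is a locally finite hyperbolic graph that has no coarse embedding in a graph with a $(\lambda,1)$-bow metric, for any $\lambda$.
\end{theorem}
\begin{proof}
Let $G$ be the combinatorial horoball over $J$. It is hyperbolic, and it is locally finite because $J$ is. A path of length $n$ from $(u,0)$ to $(v,0)$ stays in the levels at most $n$, so its existence implies $d_J(u,v)\le n2^n$. Hence $v\mapsto(v,0)$ is a coarse embedding of $J$ in $G$. A composition of coarse embeddings is a coarse embedding, so the result follows from Lemma~\ref{lem:ramsey}. \qed
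\end{proof}

\begin{corollary}\label{cor:class}
Let $i,\lambda,\mu$ be nonnegative integers.
\begin{enumerate}
\item[(a)] The graphs quasi-isometric to $\alpha_i$-metric graphs are exactly the hyperbolic graphs if and only if $i\ge2$.
\item[(b)] Every hyperbolic graph is quasi-isometric to a graph with a $(\lambda,\mu)$-bow metric if and only if $\mu\ge2$.
\item[(c)] The least $\delta$ such that every hyperbolic graph is quasi-isometric to a $\delta$-hyperbolic graph is $\delta=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
An $\alpha_2$-metric is a $(\lambda,\mu)$-bow metric for all $\lambda\ge0$ and $\mu\ge2$. So (b) follows from Theorems~\ref{thm:main} and~\ref{thm:lower}, and (a) follows from (b) and Lemma~\ref{lem:infinite}. For (c), the value $1$ is attained by Lemma~\ref{lem:power}. A graph that is $\delta$-hyperbolic with $\delta<1$ is $\frac12$-hyperbolic by integrality. It is then $\alpha_1$-metric~\cite{BaCh03}, and Theorem~\ref{thm:lower} applies. \qed
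\end{proof}

\section{Conclusion}\label{sec:ccl}

For $i\ge2$, hyperbolicity is the only restriction that the $\alpha_i$-metric property places on the quasi-isometry type of a graph, or on a group acting geometrically on it. The ladders of~\cite{DrDu24} can always be removed by a change of graph that respects all symmetries. For $i=1$ there is a further large-scale restriction.

Some questions are not answered here. The graph $X$ is not a Cayley graph in general, and we do not know whether every word-hyperbolic group has an $\alpha_i$-metric Cayley graph for some $i$. For a finite graph $G$, the size of $X$ is linear in that of $G$ when the maximum degree and $\delta$ are bounded, but it can be exponential otherwise. A construction of small size would turn Theorem~\ref{thm:main} into an algorithmic reduction. Finally, the graph of Theorem~\ref{thm:lower} has unbounded degrees. Our optimality result therefore concerns Theorem~\ref{thm:main}, and it does not decide whether the index $2$ can be lowered in Theorem~\ref{thm:groups}.

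\end{document}
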